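# Sharp entropy inequalities and Poisson contractions for ultra-log-concave measures in terms of the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-Rivera and Shenfeld showed that an ultra-log-concave measure $\mu$ on $\mathbb N$ is a contraction of a Poisson process, and deduced Wu's inequality with constant $|\log\mu(0)|$. They asked whether this constant can be replaced by the mean $m$. Chen and Wang observed that it cannot. We show that the obstruction comes only from the downward steps of the test function. We prove an inequality that improves, term by term, both the inequality of López-Rivera and Shenfeld and the one-dimensional inequality of Chen and Wang. We also determine exactly the smallest local cost for which the constant $m$ is valid. Finally, we construct a contraction onto $\mu$ from a Poisson process of total intensity $O(m)$.

## 1. Introduction

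Let $\mu=(\mu_k)$ be a probability measure whose support is $\mathbb N=\{0,1,\dots\}$, or $\{0,\dots,n\}$ with $n\ge1$. Put
$$b_k=\frac{(k+1)\mu_{k+1}}{\mu_k},\qquad m=\sum_k k\mu_k,\qquad L=|\log\mu_0|,$$
with $b_k=0$ outside the support. The measure is *ultra-log-concave* (ULC) if $b_k$ is nonincreasing. Then $m\le L\le b_0$ [LS]. The ratio $L/m$ is unbounded: for the binomial law with parameters $n,p$ it equals $|\log(1-p)|/p$.

For a smooth $\Phi:(0,\infty)\to\mathbb R$ with $\Phi''>0$, put
$$\operatorname{Ent}^\Phi_\mu(g)=\mathbb E_\mu\Phi(g)-\Phi(\mathbb E_\mu g),\qquad \Psi(u,v)=\Phi(v)-\Phi(u)-\Phi'(u)(v-u),$$
$$\Theta(u,v)=\max\{\Psi(u,v),\Psi(v,u)\}.$$
Our $\Psi(u,v)$ is written $\Psi(u,v-u)$ in [LS]. Call $\Phi$ *admissible* if $\Psi$ is jointly convex. Examples are $u^\beta$ for $1<\beta\le2$, and $u\log u$, for which we write simply $\operatorname{Ent}_\mu$.

### Previous results

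Wu [W] proved
$$\operatorname{Ent}_\mu(g)\le C\sum_k\mu_k\Psi(g_k,g_{k+1})\tag{1}$$
for Poisson measures, with $C=m$. For ULC measures the following is known.

* Johnson [J] proved (1) with $C=b_0$.
* López-Rivera and Shenfeld [LS, Theorems 1.2, 1.5, 1.7] constructed a monotone contraction onto $\mu$ from a Poisson process of total intensity $b_0$, and remarked that this can be reduced to $L$. They deduced (1) with $C=L$, and its analogue for every admissible $\Phi$.
* Daly and Johnson [DJ] proved the Poincaré inequality with constant $m$. This prompted the question [LS, Remark 1.6] whether (1) holds with $C=m$.
* Chen and Wang [CW, Example 4.24] answered negatively: testing on $\mathbf 1_{\{0\}}$ forces $C\ge L$. They also proved a weighted entropy inequality on $\mathbb N^d$ [CW, Theorem 4.22], which for $d=1$ reads
$$\operatorname{Ent}_\mu(g)\le\sum_k\mu_k\,b_k\,\Psi(g_k,g_{k+1}).\tag{2}$$

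The best known bounds are thus (1) with $C=L$ and (2). Neither dominates the other.

### New results

Write $k\uparrow$ if $g_{k+1}>g_k$, and $k\downarrow$ if $g_{k+1}<g_k$. The symbol $\wedge$ denotes the minimum.

**Theorem 1.** *Let $\mu$ be ULC and $\Phi$ admissible. Every positive $g\in L^1(\mu)$ satisfies both*
$$\operatorname{Ent}^\Phi_\mu(g)\le\sum_{k\uparrow}\mu_k(m\wedge b_k)\Psi(g_k,g_{k+1})+\sum_{k\downarrow}\mu_k(L\wedge b_k)\Psi(g_k,g_{k+1})\tag{3}$$
*and*
$$\operatorname{Ent}^\Phi_\mu(g)\le\sum_k\mu_k(m\wedge b_k)\,\Theta(g_k,g_{k+1}).\tag{4}$$

Inequality (3) improves both previous bounds term by term. On upward steps it replaces $L$ by a weight at most $m$, and $m<L$ unless $\mu$ is Poisson. Inequality (4) gives the exact form in which the question of [LS] has a positive answer.

**Corollary 2.**

(a) *Let $\Phi$ be admissible and let $\Xi:(0,\infty)^2\to[0,\infty)$ vanish on the diagonal. The inequality*
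$$\operatorname{Ent}^\Phi_\mu(g)\le m\sum_k\mu_k\,\Xi(g_k,g_{k+1})$$
*holds for all ULC $\mu$ and all positive $g\in L^1(\mu)$ if and only if $\Xi\ge\Theta$ pointwise.*

*Moreover, the following hold for every ULC $\mu$.*

(b) *Wu's inequality (1) and its $\Phi$-analogues hold with $C=m$ for all nondecreasing $g$.*

(c) *The standard modified logarithmic Sobolev inequality holds with constant $m$:*
$$\operatorname{Ent}_\mu(g)\le m\sum_k\mu_k(g_{k+1}-g_k)(\log g_{k+1}-\log g_k).$$

(d) *Every probability measure $\nu\ll\mu$ with finite mean satisfies*
$$\alpha_m(W_1(\nu,\mu))\le H(\nu|\mu),\qquad \alpha_c(r)=(c+r)\log(1+r/c)-r.$$

Here $W_1$ is the Wasserstein distance and $H$ is relative entropy. Part (d) improves [LS, Theorem 1.8], where the constant is $b_0$, or $L$ by a remark there.

There is also a sharp version for finite order. Call $\mu$ *ULC of order $n$* if its support is $\{0,\dots,n\}$ and $\mu_k/\binom nk$ is log-concave. Equivalently, $b_k/(n-k)$ is positive and nonincreasing for $0\le k<n$. Such a measure is ULC.

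**Theorem 3.** *Let $\mu$ be ULC of order $n$, and put $p=m/n$, $q=1-p$. For admissible $\Phi$ and positive $g$,*
$$\operatorname{Ent}^\Phi_\mu(g)\le\sum_{k=0}^{n-1}c_k\,\Theta(g_k,g_{k+1}),\qquad c_k=\min\{p(n-k)\mu_k,\ q(k+1)\mu_{k+1}\}.$$

For a binomial law, $\sum c_k=npq$ is the variance. Equality therefore holds to second order for $g_k=1+\varepsilon k$.

Our last result concerns the contraction theorem itself. For a function $Z$ of a point configuration $\omega$, put $D_xZ(\omega)=Z(\omega+\delta_x)-Z(\omega)$.

**Theorem 4.** *Every ULC measure $\mu$ is the law of a function $Z$ of a Poisson process of total intensity at most $28m$, with $D_xZ(\omega)\in\{-1,0,1\}$ for all $x$ and $\omega$.*

The value $-1$ cannot be avoided. Indeed, if $DZ\ge0$, as in [LS], then $Z(\emptyset)=0$. The total intensity $\Lambda$ then satisfies $e^{-\Lambda}\le\mu_0$, that is, $\Lambda\ge L$.

The order $m$ is optimal. If $|DZ|\le1$, the Poincaré inequality on Poisson space gives $\Lambda\ge\operatorname{Var}Z$, which equals $m$ when $\mu$ is Poisson. We have not optimized the constant $28$.

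**Methods and credit.** The main tool is a maximum principle for extremizers, proved in Section 3. The idea of controlling the increments of extremizers in discrete log-Sobolev inequalities appears in Salez and Youssef [SY]. The sequence $T_j$ in Section 3 is the Stein kernel weight used in [DJ]. The crossing argument in Lemma 6 is standard for relatively log-concave laws; see [Y]. Transferring inequalities through a map with $DZ\in\{0,1\}$ is the idea of [LS].

We use one nonelementary result, due to Wu [W] for $u\log u$ and to Chafaï [C, Eq. (61)] in general. Let $\omega$ be a unit-rate Poisson process on a bounded interval, let $\Phi$ be admissible, and let $G$ take values in a compact subinterval of $(0,\infty)$. Then
$$\operatorname{Ent}^\Phi(G)\le\mathbb E\int\Psi\big(G(\omega),G(\omega+\delta_x)\big)\,dx.\tag{5}$$

## 2. Threshold maps

Let $\pi_\theta$ be the Poisson law with mean $\theta$, and let $P_\theta(j)=\sum_{i\le j}\pi_\theta(i)$. Since $\partial_\theta P_\theta(j)=-\pi_\theta(j)$, the function $\theta\mapsto P_\theta(j)$ decreases strictly from $1$ to $0$ on $[0,\infty)$. Put $F(k)=\mu_0+\dots+\mu_k$.

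**Lemma 5.** *Let $M\in\mathbb N$ and $\theta_0\ge\theta_1\ge\dots\ge0$. For a finite configuration $\omega$ on $(0,\theta_0]$, put $N(\theta)=\omega((0,\theta])$ and*
$$Z(\omega)=\min\{k\in\mathbb N:N(\theta_k)\le k+M\}.$$
*Then $D_xZ\in\{0,1\}$. Under the unit-rate Poisson process,*
$$\mathbb P(Z\le k)=P_{\theta_k}(k+M),\qquad \mathbb E\int\mathbf 1\{Z=k,\ D_xZ=1\}\,dx=\theta_k\pi_{\theta_k}(k+M).$$

*Proof.* The integer sequence $N(\theta_k)-k$ is strictly decreasing, so $\{Z\le k\}=\{N(\theta_k)\le k+M\}$. Adding a point raises each term of the sequence by $0$ or $1$. Hence it raises $Z$ by $0$ or $1$. It moves $Z$ from $k$ to $k+1$ exactly when $N(\theta_k)=k+M$ and $x\le\theta_k$. ∎

**Lemma 6.** *Let $\mu$ be ULC and $M\in\mathbb N$. Define $\theta_k\ge0$ by $P_{\theta_k}(k+M)=F(k)$. Then*
$$\pi_{\theta_k}(k+M)\le\mu_k,\qquad \pi_{\theta_k}(k+M+1)\le\mu_{k+1},\qquad \theta_{k+1}\le\theta_k.$$

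*Proof.* If $F(k)=1$, then $k\ge1$ and $\theta_k=\theta_{k+1}=0$, and the claims are trivial.

Otherwise put $f(j)=\mu_j/\pi_{\theta_k}(j+M)$ for $j\ge-M$, where $\mu_j=0$ for $j<0$. On the support of $\mu$, the ratio
$$\frac{f(j+1)}{f(j)}=\frac{b_j}{\theta_k}\Big(1+\frac M{j+1}\Big)$$
is nonincreasing. So $\{f\ge1\}$ is an interval.

The measures $\mu$ and $\pi_{\theta_k}(\cdot+M)$ give the same positive mass to $\{j\le k\}$, and likewise to $\{j>k\}$. The interval $\{f\ge1\}$ therefore meets both sets, and so contains $k$ and $k+1$. This proves the first two claims. The second claim gives $P_{\theta_k}(k+1+M)\le F(k+1)$, which is the third. ∎

Take $M=0$, so that $\theta_0=L$. Since $\theta_k\le L$, the measure $\mu$ is stochastically dominated by $\pi_L$. In particular $m<L$ unless $\mu=\pi_L$.

The map $Z$ of Lemma 5 has law $\mu$. By Lemma 6,
$$\theta_k\pi_{\theta_k}(k)\le L\mu_k,\qquad \theta_k\pi_{\theta_k}(k)=(k+1)\pi_{\theta_k}(k+1)\le b_k\mu_k.$$
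Apply (5) to $G=g(Z)$ and use Lemma 5. For $g$ with values in a compact subinterval of $(0,\infty)$, we obtain
$$\operatorname{Ent}^\Phi_\mu(g)\le\sum_k\mu_k(L\wedge b_k)\Psi(g_k,g_{k+1}).\tag{6}$$

## 3. A maximum principle

Throughout this section $\mu$ is ULC of order $n$ and $\Phi$ is admissible.

### The weights

For $0\le j<n$ put
$$x_j=p(n-j)\mu_j,\qquad y_j=q(j+1)\mu_{j+1},$$
so that $c_j=x_j\wedge y_j>0$. The ratio $x_j/y_j$ is nondecreasing, and
$$c_j\le\mu_j(m\wedge b_j).\tag{7}$$
Let $T_j=\sum_{i\le j}(m-i)\mu_i$. Then
$$T_n=0,\qquad 0\le T_j\le c_j\quad(0\le j<n).\tag{8}$$

For the lower bound, the terms $(m-i)\mu_i$ sum to zero and change sign once, from positive to negative.

For the upper bound, note that $\sum x_i=\sum y_i=npq$. Since $x_i/y_i$ is nondecreasing, the partial sums $S_j=\sum_{i\le j}(x_i-y_i)$ are nonpositive. Set $y_{-1}=S_{-1}=0$. Then $(m-i)\mu_i=x_i-y_{i-1}$, so
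$$T_j=S_{j-1}+x_j=S_j+y_j\le c_j.$$

### The function $\Phi$

Let $h=1/\Phi''$. Nonnegativity of the Hessian determinant of $\Psi$ reads
$$h(v)\le h(u)+h'(u)(v-u).$$
So $h$ is concave. Being positive on $(0,\infty)$, it is also nondecreasing. Thus $\Phi''$ is nonincreasing.

For $u\le v$ we have
$$\Psi(u,v)=\int_u^v(v-z)\Phi''(z)\,dz,\qquad \Psi(v,u)=\int_u^v(z-u)\Phi''(z)\,dz.$$
Therefore
$$\Theta(u,v)=\Psi(u,v)\qquad(u\le v).\tag{9}$$

Let $\varphi=(\Phi')^{-1}$. Then $\varphi'=h\circ\varphi$ and $(\log\varphi')'=h'\circ\varphi$. Hence
$$\log\varphi'\ \text{ is nondecreasing and concave.}\tag{10}$$

### Extremizers have no upward steps

**Proposition 7.** *Let $Q_0,\dots,Q_{n-1}$ be $C^1$ functions on $(0,\infty)^2$ such that*
$$Q_j(u,v)=c_j\Psi(u,v)\ \text{ for }u\le v,\qquad \partial_1Q_j(u,v)\ge0\ge\partial_2Q_j(u,v)\ \text{ for }u\ge v.$$
*Let $C>1$, and let $I\subset(0,\infty)$ be a compact interval. Then every maximizer over $I^{n+1}$ of*
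$$J(g)=\operatorname{Ent}^\Phi_\mu(g)-C\sum_{j=0}^{n-1}Q_j(g_j,g_{j+1})$$
*is nonincreasing.*

*Proof.* Let $g$ be a maximizer. For $0\le j<n$ put
$$s_j=\Phi'(g_{j+1})-\Phi'(g_j),\qquad A_j=-\frac{\partial_1Q_j(g_j,g_{j+1})}{c_j},\qquad B_j=\frac{\partial_2Q_j(g_j,g_{j+1})}{c_j}.$$
Set $c_j=A_j=B_j=0$ for $j\in\{-1,n\}$, and define
$$U_j=\frac{c_{j-1}B_{j-1}-c_jA_j}{\mu_j}\qquad(0\le j\le n).$$
Thus $\mu_jU_j$ is the derivative of $\sum_iQ_i(g_i,g_{i+1})$ with respect to $g_j$.

Suppose, for a contradiction, that $t=\max_js_j>0$. Choose $k$ with $s_k=t$. Let $\{l,\dots,r\}$ be the maximal interval of indices that contains $k$ and on which $s_j>0$.

**Step 1: three properties.**

1. If $s_j>0$, then $U_{j+1}-U_j<t$.
2. If $s_j>0$, then $A_j,B_j\ge s_j$. If $s_j\le0$, then $A_j,B_j\le0$.
3. We have $A_j-s_j\le A_k-t$ for $k\le j\le r$, and $B_j-s_j\le B_k-t$ for $l\le j\le k$.

For property 1, increase $g_j$ by $\varepsilon/\mu_j$ and decrease $g_{j+1}$ by $\varepsilon/\mu_{j+1}$. This preserves $\mathbb E_\mu g$. Since $g_j<g_{j+1}$, it keeps $g$ in $I^{n+1}$ for small $\varepsilon>0$. The derivative of $J$ at $\varepsilon=0$ is $-s_j+C(U_{j+1}-U_j)$, and it must be nonpositive. Hence $U_{j+1}-U_j\le s_j/C<t$.

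For properties 2 and 3, suppose $s_j>0$ and put $z_j=\Phi'(g_j)$. Then
$$B_j=s_j,\qquad A_j=\Phi''(g_j)(g_{j+1}-g_j)=s_j+\int_0^{s_j}\Big(\frac{\varphi'(z_j+\xi)}{\varphi'(z_j)}-1\Big)d\xi.$$
By (10), the integrand is nonnegative and is nonincreasing in $z_j$. For $k\le j\le r$ we have $z_j\ge z_k$ and $s_j\le t$. This proves property 3 and the first half of property 2. The second half is the sign assumption on $Q_j$.

**Step 2: a symmetry.** The rest of the proof uses only properties 1–3, the definitions of $t,k,l,r,U_j$, and the facts about the weights. All of these are preserved by the reflection
$$\mu_j\mapsto\mu_{n-j},\qquad (s_j,A_j,B_j)\mapsto(s_{n-1-j},B_{n-1-j},A_{n-1-j}).$$
Indeed, the reflected measure is ULC of order $n$, with $p$ and $q$ exchanged. The reflection replaces $(x_j,y_j)$ by $(y_{n-1-j},x_{n-1-j})$, and $U_j$ by $-U_{n-j}$. We may therefore assume that $\rho:=x_k/y_k\le1$.

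**Step 3: the steepest step.** Since $x_j/y_j$ is nondecreasing,
$$c_{k-1}\le\rho qk\mu_k,\qquad c_k=p(n-k)\mu_k=\rho q(k+1)\mu_{k+1},\qquad c_{k+1}\le p(n-k-1)\mu_{k+1}.$$
Properties 2 and 3 give $A_k,B_k\ge t>0$, as well as $B_{k-1}\le B_k$ and $A_{k+1}\le A_k$. Put $\kappa=\rho qB_k+pA_k$. Using $np=m$, we get
$$U_k\le\rho qkB_k-p(n-k)A_k=k\kappa-mA_k,$$
$$U_{k+1}\ge\rho q(k+1)B_k-p(n-k-1)A_k=(k+1)\kappa-mA_k.$$
Thus $\kappa\le U_{k+1}-U_k<t$ by property 1, and so $U_k\le kt-mA_k$.

Applying property 1 repeatedly, we obtain $U_j<jt-mA_k$ for $k<j\le r+1$. By the definition of $U_j$, this says
$$c_jA_j>c_{j-1}B_{j-1}+t(m-j)\mu_j+m\mu_j(A_k-t)\qquad(k<j\le r+1).\tag{11}$$

**Step 4: the run of upward steps cannot end.** We claim that $c_js_j\ge tT_j$ for $k\le j\le r$. For $j=k$ this is (8).

Suppose the claim holds for $j-1$, where $k<j\le r+1$. We have $B_{j-1}\ge s_{j-1}$ and $T_j=T_{j-1}+(m-j)\mu_j$. So (11) gives
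$$c_jA_j>tT_j+m\mu_j(A_k-t).\tag{12}$$
If $j\le r$, then property 3 and (7) give $c_j(A_j-s_j)\le m\mu_j(A_k-t)$. Subtracting this from (12) proves the claim for $j$.

Consequently (12) holds for $j=r+1$, and so $c_{r+1}A_{r+1}>0$. But either $r+1=n$, in which case $c_{r+1}=0$, or $s_{r+1}\le0$, in which case $A_{r+1}\le0$. This is a contradiction. ∎

## 4. Proofs of the inequalities

We have
$$\partial_1\Psi(u,v)=\Phi''(u)(u-v),\qquad \partial_2\Psi(u,v)=\Phi'(v)-\Phi'(u).$$
In particular $\Psi$ and its gradient vanish on the diagonal. So in Proposition 7 we may take $Q_j$, on $\{u\ge v\}$, to be any nonnegative multiple of $\Psi(u,v)$ or of $\Psi(v,u)$.

### Proof of Theorem 3

Take $Q_j=c_j\Theta$, which is allowed by (9). A maximizer of $J$ exists by compactness, and it is nonincreasing by Proposition 7.

Since $\Theta$ is symmetric, the reversed vector maximizes the corresponding functional for the reflected measure $(\mu_{n-j})$. So it too is nonincreasing. The maximizer is therefore constant, and $J\le0$ on $I^{n+1}$. Since $I$ and $C>1$ are arbitrary, the theorem follows. ∎

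### Proof of Theorem 1

*Finite order.* Suppose first that $\mu$ is ULC of order $n$. Then (4) follows from Theorem 3 and (7). For (3), take
$$Q_j(u,v)=\begin{cases}c_j\Psi(u,v),&u\le v,\\ \mu_j(L\wedge b_j)\Psi(u,v),&u\ge v.\end{cases}$$
A maximizer of $J$ is nonincreasing, so (6) shows that the maximum is at most $0$. Letting $C\downarrow1$ and using (7) gives (3).

*General $\mu$, eventually constant $g$.* Define $\mu^{(n)}$ on $\{0,\dots,n\}$ by
$$\mu^{(n)}_k\ \propto\ \frac1{k!}\prod_{i<k}\Big(b_i+\frac1n\Big)\Big(1-\frac in\Big).$$
This measure is ULC of order $n$. The displayed weights converge to $\mu_k/\mu_0$ and are bounded by $(b_0+1)^k/k!$. By dominated convergence, $\mu^{(n)}\to\mu$ pointwise and the means converge.

If $g$ is eventually constant, both sides of (3) and (4) depend continuously on the mean and on finitely many masses. So the inequalities pass to the limit.

*General $g$.* Let $g^N_k=g_{k\wedge N}$. The right sides of (3) and (4) for $g^N$ are at most those for $g$.

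Since $\mu_{k+1}\le b_0\mu_k/(k+1)$, we have $\mu([N,\infty))\le2\mu_N$ for large $N$. Also $g_N\mu_N\to0$. Hence $\mathbb E_\mu g^N\to\mathbb E_\mu g$. Fatou's lemma, applied to the identity
$$\operatorname{Ent}^\Phi_\mu(g^N)=\mathbb E_\mu\Psi(\mathbb E_\mu g^N,g^N),$$
completes the proof. ∎

### Proof of Corollary 2

(a) Sufficiency follows from (4). For necessity, take $\mu=q\delta_0+p\delta_1$ and $g=(u,v,v,\dots)$. The inequality becomes
$$\Xi(u,v)\ge\frac{q\Phi(u)+p\Phi(v)-\Phi(qu+pv)}{pq}.$$
The right side tends to $\Psi(u,v)$ as $p\to0$, and to $\Psi(v,u)$ as $p\to1$.

(b) The second sum in (3) is empty.

(c) Use (4) and the bound $\Theta(u,v)\le\Psi(u,v)+\Psi(v,u)=(v-u)(\log v-\log u)$.

(d) We use Herbst's argument. Let $f$ be bounded and $1$-Lipschitz, let $\lambda>0$, and put $g=e^{\lambda f}$. With $s=\lambda(f_{k+1}-f_k)\in[-\lambda,\lambda]$, comparison of power series gives
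$$\frac{\Theta(g_k,g_{k+1})}{g_k}=\max\{se^s-e^s+1,\ e^s-1-s\}\le\lambda e^\lambda-e^\lambda+1.$$
By (4), the function $\psi(\lambda)=\log\mathbb E_\mu e^{\lambda(f-\mathbb E_\mu f)}$ satisfies
$$\lambda\psi'-\psi\le m(\lambda e^\lambda-e^\lambda+1).$$
Dividing by $\lambda^2$ and integrating gives $\psi(\lambda)\le m(e^\lambda-1-\lambda)$. The variational formula for relative entropy now yields
$$H(\nu|\mu)\ge\lambda(\mathbb E_\nu f-\mathbb E_\mu f)-m(e^\lambda-1-\lambda).$$
Take the supremum over $f$, using Kantorovich duality, and then over $\lambda$. ∎

## 5. Proof of Theorem 4

If $m<1/2$, then $\mu_0\ge1-m$, so $L\le2m$. The map of Section 2 with $M=0$ then suffices.

Assume $m\ge1/2$, and put $M=\lfloor2m\rfloor\ge1$. Markov's inequality gives $F(M)>1/2$. We will represent $\mu$ as the law of the maximum of an increasing and a decreasing function of two independent Poisson processes.

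**Step 1: parameters.** Let $\theta_k$ be given by Lemma 6 for this $M$. Let $K$ be the least $k\in\mathbb N$ with
$$F(k)>\tfrac12P_{11M}(k+M).$$
Then $K\le M$. Put $\Lambda=\max\{11M,\theta_K\}$.

For $j\le2M$ and $\theta\ge11M$ we have $P_\theta(j-1)\le(j/\theta)P_\theta(j)$. Hence
$$-\partial_\theta\log P_\theta(j)=\frac{\pi_\theta(j)}{P_\theta(j)}\ge\frac9{11}>\log2.$$
It follows that $P_{11M+1}(K+M)<\frac12P_{11M}(K+M)<F(K)$. Thus $\Lambda\le11M+1$.

**Step 2: the lower tail.** Put $R_k=F(k)/P_\Lambda(k+M)$. We claim that
$$R_{k-1}\le\tfrac19R_k^{1+1/M}\qquad(1\le k\le M).\tag{13}$$

Since $\mu$ is log-concave, $F(j)/\mu_j=\sum_{i\le j}\mu_{j-i}/\mu_j$ is nondecreasing on the support. So $F(j-1)/F(j)$ is nondecreasing in $j\ge1$. Multiplying these ratios over $k<j\le k+M$ gives
$$\Big(\frac{F(k-1)}{F(k)}\Big)^M\le\frac{F(k)}{F(k+M)}\le2F(k)\le2R_kP_\Lambda(2M).$$

Let $a=\Lambda/M\ge11$. Chernoff's bound gives $P_\Lambda(2M)^{1/M}\le e^{-a}(ea/2)^2$. Moreover,
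$$\frac{P_\Lambda(k+M)}{P_\Lambda(k+M-1)}\le1+\frac{\pi_\Lambda(k+M)}{\pi_\Lambda(k+M-1)}\le1+a.$$
Combining these estimates and using $2^{1/M}\le2$, we get
$$\frac{R_{k-1}}{R_k}\le\tfrac12(1+a)a^2e^{2-a}R_k^{1/M}.$$
The coefficient decreases for $a\ge11$, and at $a=11$ it equals $726e^{-9}<1/9$. This proves (13).

If $K\ge1$, then $R_{K-1}\le1/2$. When $\Lambda=11M$, this follows from the minimality of $K$. When $\Lambda=\theta_K$, we have $R_K=1$, and it follows from (13).

Define $u_j=R_{K-1-j}$ for $0\le j<K$, and $u_j=0$ for $j\ge K$. Then
$$u_0\le\tfrac12,\qquad u_{j+1}\le\tfrac19u_j^{1+1/M}\quad(j\ge0).$$

**Step 3: a second sequence of thresholds.** Define $\eta_j\ge0$ by $1-P_{\eta_j}(j+M)=u_j$. We show that $\eta_j$ is nonincreasing.

Fix $j$, and put $\ell=j+M+1$. A Poisson variable with integer mean $\ell$ is at least $\ell$ with probability at least $1/2$. Hence $\eta_j\le\ell$, and in particular $\eta_0\le M+1$.

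Markov's inequality for the $\ell$-th factorial moment gives $u_j\le\eta_j^\ell/\ell!\le(e\eta_j/\ell)^\ell$. Since $\ell\ge M$ and $u_j\le1$, it follows that $\eta_j/\ell\ge u_j^{1/M}/e$.

Let $v=1-P_{\eta_j}(\ell)$. Then
$$v\ge\pi_{\eta_j}(\ell+1)=\frac{\eta_j}{\ell+1}(u_j-v),$$
and therefore
$$v\ge\frac{\eta_ju_j}{\ell+1+\eta_j}\ge\frac{\eta_ju_j}{3\ell}\ge\frac{u_j^{1+1/M}}{3e}\ge u_{j+1}.$$
Since $u_{j+1}=1-P_{\eta_{j+1}}(\ell)$, this means that $\eta_{j+1}\le\eta_j$.

**Step 4: the map.** Take a unit-rate Poisson process on two disjoint intervals, of lengths $\Lambda$ and $M+1$. On the first, let $Z_1$ be the map of Lemma 5 with thresholds $\theta_k\wedge\Lambda$. On the second, let $Z_2$ be the map with thresholds $\eta_j$. Both use the offset $M$. Put
$$Z=\max\{Z_1,\ K-Z_2\}.$$
Since $D_xZ_1,D_xZ_2\in\{0,1\}$, we have $D_xZ\in\{-1,0,1\}$.

It remains to identify the law of $Z$. The variables $Z_1$ and $Z_2$ are independent, and
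$$\mathbb P(Z_1\le k)=\max\{F(k),P_\Lambda(k+M)\},\qquad \mathbb P(Z_2>j)=u_j.$$

* For $k\ge K$ we have $\theta_k\le\Lambda$ and $K-Z_2\le k$. So $\mathbb P(Z\le k)=F(k)$.
* For $0\le k<K$ we have $R_k<1$. So $\mathbb P(Z\le k)=P_\Lambda(k+M)\,u_{K-1-k}=F(k)$.

Thus $Z$ has law $\mu$. The total intensity is at most $12M+2\le28m$. ∎

## 6. A limitation in higher dimensions

Our results, like those of [LS], are one-dimensional, and they improve the inequality of [CW] only for $d=1$. The natural extension of Corollary 2(a) to the ULC measures on $\mathbb N^d$ of [CW] is false, even up to a universal constant.

To see this, let $\mu(0)=1/d$ and $\mu(e_i)=m_i=(1-1/d)/d$ for $1\le i\le d$. The generating function is affine, hence strongly log-concave, so $\mu$ is ULC in the sense of [CW]. Put $g(e_1)=g(2e_1)=d$, put $g(e_1+e_i)=d/\log d$ for $i\ne1$, and put $g=1$ elsewhere.

For $\Phi(u)=u\log u$ and $d\to\infty$, we have $\operatorname{Ent}_\mu(g)=\log d-O(1)$. On the other hand, $\Theta(u,v)\le v\log(v/u)$ for $v\ge u$. So for $X\sim\mu$,
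$$\sum_im_i\,\mathbb E\,\Theta\big(g(X),g(X+e_i)\big)\le\frac{\Theta(1,d)}{d^2}+\frac{\Theta(1,d/\log d)+\Theta(d/\log d,d)}{d}=O(\log\log d).$$
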